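\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\noindent
{\Large\bf Self-diffusion of dilute Brownian hard spheres with non-symmetric diffusion matrices}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} Let $N+1$ Brownian hard spheres move in a torus of dimension $d\ge 2$. Their diffusion matrices are constant but need not be symmetric, so that collisions are oblique reflections. We determine the self-diffusion coefficient $D$ of a tagged sphere to first order in the volume fraction $\phi$, with an error $O(\phi^2)$ that is uniform in $N$. For discs with matrix $D_0(I+\kappa J)$, where $J$ is the rotation by a right angle, this proves the formula
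$$
D=D_0\Big(1-2\phi\,\frac{1-3\kappa^2}{1+\kappa^2}\Big)+O(\phi^2)
$$
predicted by Kalz, Vuijk, Abdoli, Sommer, L\"owen and Sharma. At low density there is a threshold $\kappa_c=1/\sqrt3+O(\phi)$ such that collisions enhance self-diffusion exactly when $|\kappa|>\kappa_c$. The proof uses approximate correctors for a non-symmetric Dirichlet form and for its co-form, together with explicit divergence free fields on the configuration space.}

\section{Introduction}
For Brownian hard spheres with normal reflection it is classical that collisions can only lower the diffusivity of a tagged sphere. The reason is that the self-diffusion coefficient is the minimum of a quadratic functional (see \cite{KV}, \cite{Os}). This argument breaks down when the diffusion matrix has an anti-symmetric part, as happens for charged particles in a magnetic field or for chiral swimmers. Such particles are called odd-diffusive (see \cite{HEM}). Kalz et al.\ \cite{K} predicted that the conclusion then fails too. For discs of area fraction $\phi$ with diffusion matrix $D_0(I+\kappa J)$ they found, to first order in $\phi$,
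\begin{equation}\label{kalz}
D\approx D_0\Big(1-2\phi\,\frac{1-3\kappa^2}{1+\kappa^2}\Big).
\end{equation}
Thus a hard core should speed up the tagged disc if $|\kappa|>1/\sqrt3$. Their derivation is a formal two-particle approximation, supported by simulations. Our purpose is to prove (\ref{kalz}) for the many-particle dynamics, along with its counterpart for arbitrary matrices in every dimension.

Let $x_0,\dots,x_N$ be the centres of spheres of diameter one. The tagged sphere has index $0$ and matrix $A_0$, and the others have matrix $A_1=\dots=A_N$. Informally, the generator and its boundary condition are
\begin{equation}\label{gen}
\sum_{i=0}^N \dv_i(A_i\nabla_i f),\qquad
\langle A_i\nabla_i f-A_j\nabla_j f,\,x_i-x_j\rangle=0\ \mbox{ if }\ |x_i-x_j|=1 .
\end{equation}
The anti-symmetric parts act only through the boundary condition. The difficulty is to obtain bounds that do not depend on $N$. At any positive density a large system contains large, tightly packed groups of spheres, near which the configuration space is very irregular. Moreover, the gradient of the two-sphere corrector is not integrable at infinity. Our argument needs no trace inequality and no Poincar\'e inequality on the configuration space.

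The article is arranged as follows. In section \ref{two} we define the process and the two-sphere problem. In section \ref{three} we estimate the mean square displacement by means of approximate correctors. Using the form and its co-form together makes the error quadratic in the residuals. This is essential, since the norm of our residuals is only known to be $O(\phi)$, which is the size of the effect to be computed. In section \ref{four} we construct the approximate correctors and prove the main result, Theorem \ref{main}. It holds for all $N$ and all times, so the long time limit and the thermodynamic limit may be taken in either order.

Section \ref{five} contains explicit cases. For the discs of \cite{K}, bounded $\kappa$ and small $\phi$, the displacement $Y_t$ of the tagged disc in equilibrium satisfies
$$
\Big|\,E|Y_t|^2-4D_0t\Big(1-2\phi\,\frac{1-3\kappa^2}{1+\kappa^2}\Big)\Big|\le C\Big(\phi^2t+\phi\log\frac1\phi\Big),\qquad t\ge0,\ N\ge1 .
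$$
We also show that $D$ is monotone in $|\kappa|$, so that it crosses the free value exactly once. For spheres in three dimensions the corresponding threshold is $1/\sqrt2+O(\phi)$.

For $\kappa=0$ one recovers the law $D_0(1-2\phi)$ of colloid physics (see \cite{AF}, \cite{HHK}, and \cite{BC} for matched asymptotic expansions). We know of no published proof of it for the many-particle dynamics. The closest rigorous results we are aware of are the following. Osada \cite{Os} proved positivity of the self-diffusion matrix for hard cores with normal reflection. Osada and Saitoh \cite{OS} proved an invariance principle for non-symmetric reflecting diffusions in random domains. Smooth dependence on the density is known for self-diffusion in the symmetric exclusion process \cite{LOV}, and for bulk diffusion in reversible systems with Poisson equilibrium \cite{GGMN}. For immobile inclusions the analogous expansion is the Clausius--Mossotti formula (see \cite{DG}).

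\section{Framework}\label{two}
{\bf (a) The process}\\ \\
Let $d\ge2$, $N\ge1$, $L>2$, and $\T:=\R^d/L\mathbb{Z}^d$. For $y\in\T$ let $|y|$ be its distance from $0$. Let $K_a(z)$ be the open ball of radius $a$ about $z$, and $\omega_d$ the volume of the unit ball. The density and the volume fraction of the untagged spheres are
$$
\rho:=N/L^d,\qquad \phi:=2^{-d}\omega_d\,\rho .
$$
Let $\Omega:=\{x\in\T^{N+1}:|x_i-x_j|>1\mbox{ for }i\ne j\}$. We suppose $\Omega\neq\emptyset$, and denote by $\mu$ the normalized Lebesgue measure on it. We write $(f,g):=\int fg\,d\mu$, and likewise for vector fields. This pairing is bilinear, also for complex arguments. The norm of $L^2(\mu)$ is $\|\cdot\|$.

On the real $d\times d$ matrices $A_0$, $A_1$ we assume:
\begin{itemize}
\item[{\bf (A)}] There is $\Lambda\ge1$ such that $\langle A_i\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$ and $|A_i\xi|\le\Lambda|\xi|$ for all $\xi\in\R^d$, $i=0,1$.
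\end{itemize}
Constants $C$, and those implied by $O(\cdot)$, depend only on $d$ and $\Lambda$. Let $A$ be the block diagonal matrix with blocks $A_0,A_1,\dots,A_1$.

To follow the tagged sphere we unwrap its coordinate. Let $\widetilde\Omega\subset\R^d\times\T^N$ be the preimage of $\Omega$, with the lifted measure $\widetilde\mu$. Let ${\cal F}$ be the closure in $H^1(\Omega)$ of the restrictions of $C^1(\T^{N+1})$. Let $\widetilde{\cal F}$ be the closure in $H^1(\widetilde\Omega)$ of the restrictions of $C^1_0(\R^d\times\T^N)$. Put
$$
{\cal E}(f,g):=\int\langle A\nabla f,\nabla g\rangle\,d\widetilde\mu,\qquad
{\cal E}_\lambda(f,g):={\cal E}(f,g)+\lambda\int fg\,d\widetilde\mu .
$$
By {\bf (A)} and the chain rule, $({\cal E},\widetilde{\cal F})$ is a regular, local, sectorial Dirichlet form on the closure of $\widetilde\Omega$. Its co-form belongs to the transposed matrix $A^*$, which also satisfies {\bf (A)}. Let $G_\lambda$ and $\widehat G_\lambda$ be the resolvent and the co-resolvent. Let $X_t=(X^0_t,\dots,X^N_t)$ be the associated diffusion (see \cite[Chapters IV, V]{MR}). This is the Dirichlet form realization of (\ref{gen}); for oblique reflection obtained in this way cf.\ \cite[sections 2 and 5]{TT}.

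We start $X$ with law $\mu$, taking $x_0\in[0,L)^d$. For a fixed unit vector $e\in\R^d$ put
$$
Y_t:=X^0_t-X^0_0,\qquad m(t):=E_\mu\langle e,Y_t\rangle^2,\qquad \ee:=(e,0,\dots,0)\in\R^{d(N+1)} .
$$
{\bf (b) The two-sphere problem}\\ \\
Let $B:=A_0+A_1$ and $v:=A_0e$. Consider on $\{y\in\R^d:|y|\ge1\}$ the problem
\begin{equation}\label{two-body}
\dv(B\nabla\chi)=0\ \mbox{ if }|y|>1,\qquad \langle v+B\nabla\chi,y\rangle=0\ \mbox{ if }|y|=1 .
\end{equation}
For a matrix field $\Psi$ we write $(\dv\Psi)_a:=\sum_b\partial_b\Psi_{ab}$. If $\Psi$ is anti-symmetric and Lipschitz, then $\dv\Psi$ is divergence free in the sense of distributions.

\begin{lem}\label{pair}
Problem (\ref{two-body}) has a smooth solution $\chi$, and there is a smooth anti-symmetric matrix field $\Psi$ on $\{|y|\ge1\}$, such that $\dv\Psi=B\nabla\chi$ and
\begin{equation}\label{decay}
|\nabla^k\chi(y)|+|\nabla^k\Psi(y)|\le C_k|y|^{1-d-k},\qquad k\ge0 .
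\end{equation}
\end{lem}
\begin{proof}
The functional $g\mapsto\int_{|y|=1}\langle v,y\rangle g\,dS$ vanishes on constants. By the Lax--Milgram lemma there is $\chi$ with square integrable gradient, unique up to a constant, such that
$$
\int_{|y|>1}\langle B\nabla\chi,\nabla g\rangle\,dy=\int_{|y|=1}\langle v,y\rangle g\,dS
$$
for all $g$ with square integrable gradient. By elliptic regularity $\chi$ is smooth up to the boundary and solves (\ref{two-body}). After a linear change of variables it is harmonic near infinity, with finite Dirichlet integral. The flux of $B\nabla\chi$ through large spheres is zero, and the anti-symmetric part of $B$ does not contribute to it. Hence the expansion of $\chi$ at infinity has no growing term and no monopole term. Subtracting a constant gives (\ref{decay}) for $\chi$.

With $h:=B\nabla\chi$ put
$$
\Psi(y):=-\int_1^\infty s^{d-2}\big(h(sy)\otimes y-y\otimes h(sy)\big)\,ds .
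$$
As $\dv h=0$, the divergence of the integrand is $\partial_s(s^{d-1}h(sy))$. Thus $\dv\Psi=h$. The bounds on $\Psi$ follow from those on $\chi$.
\end{proof}

The first order coefficient will be
\begin{equation}\label{gamma}
\gamma(e):=\int_{|y|=1}\chi(y)\,\langle A_0y,e\rangle\,dS .
\end{equation}
We write $\chi^*$ for the solution of (\ref{two-body}) that belongs to $A_0^*$, $A_1^*$.

\section{Mean square displacement and approximate correctors}\label{three}
In this section the density is arbitrary. For $\lambda>0$ let $\chi_\lambda\in{\cal F}$ be the solution of
\begin{equation}\label{corr}
\lambda(\chi_\lambda,g)+(A(\ee+\nabla\chi_\lambda),\nabla g)=0\qquad\forall g\in{\cal F},
\end{equation}
and let $\sigma(\lambda):=(A(\ee+\nabla\chi_\lambda),\ee)$.

\begin{lem}\label{laplace}
The process $X$ is conservative, $Y$ has stationary increments, and
\begin{equation}\label{gauss}
E_\mu\exp(a\langle e,Y_t\rangle)\le\exp(Ca^2t),\qquad a\in\R,\ t\ge0 .
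\end{equation}
The function $m$ is continuous, and $\int_0^\infty e^{-\lambda t}m(t)\,dt=2\sigma(\lambda)/\lambda^2$ for $\lambda>0$.
\end{lem}
\begin{proof}
For $s\in\mathbb{C}$ consider on the complexification of ${\cal F}$ the form
$$
{\cal E}^s(f,g):=\big(A(\nabla f+isf\ee),\nabla g-isg\ee\big).
$$
These forms are closed and sectorial, they are polynomial in $s$, and ${\rm Re}\,{\cal E}^s(f,\bar f)\ge-C|s|^2\|f\|^2$. Hence their semigroups $T^s_t$ are entire in $s$ and satisfy $\|T^s_t\|\le\exp(C|s|^2t)$ (see \cite[VII.4, IX.2]{Ka}).

Let $s$ be real, so that ${\rm Re}\,{\cal E}^s(f,\bar f)\ge0$. For $\lambda>0$ and $h\in C(\T^{N+1})$ let $f$ solve
\begin{equation}\label{twist}
\lambda(f,g)+{\cal E}^s(f,g)=(h,g)\qquad\forall g\in{\cal F}.
\end{equation}
Put $p(x):=\exp(is\langle e,x_0\rangle)$. We claim that $G_\lambda(ph)=pf$ a.e. If $g\in C_0^1(\R^d\times\T^N)$, then inserting the periodization of $pg$ into (\ref{twist}) gives
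\begin{equation}\label{unfold}
{\cal E}_\lambda(pf,g)=\int phg\,d\widetilde\mu .
\end{equation}
We test with the co-resolvent, as in the conservativeness criterion \cite[Lemma 4.1]{TT}. Let $\psi$ be real, continuous and of compact support, and let $k:=\widehat G_\lambda\psi$. With $w:=\exp(\delta(|x_0|\wedge n))$ we have
$$
\int w^2k\psi\,d\widetilde\mu={\cal E}_\lambda(w^2k,k)\ge\int w^2\big(\lambda k^2+\Lambda^{-1}|\nabla k|^2-2\Lambda\delta|k||\nabla k|\big)\,d\widetilde\mu .
$$
Taking $\delta>0$ small and $n\to\infty$ shows that $e^{\delta|x_0|}(|k|+|\nabla k|)\in L^2(\widetilde\mu)$.

Let $\eta_n(x_0)$ be smooth cut-off functions with uniformly bounded gradients, equal to $1$ for $|x_0|\le n$ and to $0$ for $|x_0|\ge n+1$. Then $\eta_npf\in\widetilde{\cal F}$, and (\ref{unfold}) extends to $g=\eta_nk$. The $H^1$-norm of $pf$ on $\{|x_0|\le n+1\}$ grows only polynomially. Therefore
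$$
\int\eta_npf\psi\,d\widetilde\mu={\cal E}_\lambda(\eta_npf,k)={\cal E}_\lambda(pf,\eta_nk)+o(1)=\int ph\,\eta_nk\,d\widetilde\mu+o(1).
$$
Letting $n\to\infty$ proves the claim.

The case $s=0$, $h=1$ gives $\lambda G_\lambda1=1$, so $X$ is conservative. In general we divide by $p$, integrate with respect to $\mu$, and invert the Laplace transform. This gives
$$
E_\mu\big[\exp(is\langle e,Y_t\rangle)\,h(X_t)\big]=(T^s_th,1),\qquad s\in\R .
$$
For $s=0$ the right hand side is $(h,1)$, so $\mu$ is invariant for the projection of $X$ to the torus. Since ${\cal E}$ is invariant under lattice translations of $x_0$, the increments of $Y$ are stationary. For $h=1$ we see that the characteristic function of $\langle e,Y_t\rangle$ is entire, and (\ref{gauss}) follows. In particular $m(t)\le Ct$, and $m$ is continuous by uniform integrability.

Finally let $h=1$. Expanding (\ref{twist}) in $s$ gives $f=\lambda^{-1}(1+is\chi_\lambda)$, up to terms of order $s^2$ in ${\cal F}$. Now (\ref{twist}) with $g=1$ yields $(f,1)=\lambda^{-1}-s^2\lambda^{-2}\sigma(\lambda)$, up to terms of order $s^3$. Differentiating twice at $s=0$ gives the last assertion.
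\end{proof}

A vector field $F\in L^2(\mu;\R^{d(N+1)})$ is called {\it solenoidal} if $(F,\nabla g)=0$ for all $g\in C^1(\T^{N+1})$, and hence for all $g\in{\cal F}$.

\begin{prop}\label{dual}
Let $u,u^*\in{\cal F}$, and let $F,F^*$ be solenoidal. Put
$$
r:=A(\ee+\nabla u)-F,\qquad r^*:=A^*(\ee+\nabla u^*)-F^*,
$$
and $\bar\sigma:=(A(\ee+\nabla u),\ee+\nabla u^*)$. Then for all $t\ge0$
$$
|m(t)-2\bar\sigma t|\le C\big(\|r\|^2+\|r^*\|^2\big)\,t+C\big(\|u\|^2+\|u^*\|^2\big).
$$
\end{prop}

\begin{rem}
Solenoidal trial fields are a standard device for bounding effective conductivities (see \cite{JKO}). The gain of one order through an approximate adjoint solution is familiar from numerical analysis (see \cite{GS}).
\end{rem}

\begin{proof}(of Proposition \ref{dual})
Write $\alpha:=\|r\|^2+\|r^*\|^2$ and $\beta:=\|u\|^2+\|u^*\|^2$. For complex $g$ the number $(A\nabla g,\nabla\bar g)$ lies in the sector $|\arg|\le\vartheta:=\arccos\Lambda^{-2}<\pi/2$. Hence (\ref{corr}) is uniquely solvable for $|\arg\lambda|<\pi-\vartheta$, and $\sigma$ is holomorphic there. Fix $\omega\in(\pi/2,\pi-\vartheta)$. For $|\arg\lambda|\le\omega$,
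$$
|\lambda|\,\|g\|^2+\|\nabla g\|^2\le C\,\big|\lambda\|g\|^2+(A\nabla g,\nabla\bar g)\big| .
$$
The difference $z:=\chi_\lambda-u$ satisfies
$$
\lambda(z,g)+(A\nabla z,\nabla g)=-\lambda(u,g)-(r,\nabla g).
$$
Taking $g=\bar z$ gives $|\lambda|\,\|z\|^2+\|\nabla z\|^2\le C(\alpha+|\lambda|\beta)$. Next, add equation (\ref{corr}) with $g=u^*$ to the definition of $\sigma$. As $F^*$ is solenoidal,
\begin{eqnarray*}
\sigma(\lambda)&=&(A(\ee+\nabla\chi_\lambda),\ee+\nabla u^*)+\lambda(\chi_\lambda,u^*)\\
&=&\bar\sigma+(\nabla z,r^*)+\lambda(u+z,u^*).
\end{eqnarray*}
Thus $|\sigma(\lambda)-\bar\sigma|\le C(\alpha+|\lambda|\beta)$ for $|\arg\lambda|\le\omega$.

Let $\Gamma_t$ consist of the rays $\{\arg\lambda=\pm\omega,\ |\lambda|\ge1/t\}$ and the arc $\{|\lambda|=1/t,\ |\arg\lambda|\le\omega\}$, oriented upwards. Then
$$
m(t)-2\bar\sigma t=\frac1{\pi i}\int_{\Gamma_t}e^{\lambda t}\,\frac{\sigma(\lambda)-\bar\sigma}{\lambda^2}\,d\lambda,\qquad t>0 .
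$$
Indeed both sides are continuous, and by Lemma \ref{laplace} and Cauchy's formula they have the same Laplace transform. After the substitution $\lambda\mapsto\lambda/t$ the right hand side is bounded by $C(\alpha t+\beta)$.
\end{proof}

Let ${\cal H}$ be the closure of $\{\nabla g:g\in{\cal F}\}$ in $L^2$. By the Lax--Milgram lemma there is a unique $\xi\in{\cal H}$ for which $A(\ee+\xi)$ is solenoidal.

\begin{cor}\label{limit}
The self-diffusion coefficient $D(e):=\lim_{t\to\infty}m(t)/2t$ exists, and $D(e)=(A(\ee+\xi),\ee+\xi)$.
\end{cor}
\begin{proof}
Let $\xi^*$ be the corresponding element for $A^*$. Apply Proposition \ref{dual} with $F=A(\ee+\xi)$, $F^*=A^*(\ee+\xi^*)$, and with $\nabla u$, $\nabla u^*$ within $\varepsilon$ of $\xi$, $\xi^*$. Then $\limsup_{t\to\infty}|m(t)/2t-\bar\sigma|\le C\varepsilon^2$. As $\varepsilon\to0$, $\bar\sigma$ tends to $(F,\ee+\xi^*)=(F,\ee+\xi)$.
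\end{proof}

\section{The dilute regime}\label{four}
From now on we also assume:
\begin{itemize}
\item[{\bf (D)}] $\rho\le\rho_0$, where $\rho_0\in(0,100^{-d}]$ is a sufficiently small constant depending only on $d$.
\end{itemize}
Let $\ell:=\log(1/\rho)$ if $d=2$, and $\ell:=1$ if $d\ge3$.

\begin{thm}\label{main}
Assume {\bf (A)} and {\bf (D)}. Then for all $N\ge1$ and $t\ge0$
\begin{equation}\label{mainest}
\big|m(t)-2t\big(\langle A_0e,e\rangle-\rho\,\gamma(e)\big)\big|\le C(\rho^2t+\rho\ell).
\end{equation}
In particular $D(e)=\langle A_0e,e\rangle-\rho\,\gamma(e)+O(\rho^2)$, uniformly in $N$.
\end{thm}

\begin{rem}
Let $N,L\to\infty$ with $N/L^d\to\rho\in(0,\rho_0)$. By Lemma \ref{laplace}, $E_\mu|Y_t-Y_s|^4\le C(t-s)^2$. Hence the laws of $Y$ on $C([0,\infty);\R^d)$ are tight, and second moments converge along convergent subsequences. Every thermodynamic limit of the tagged path therefore satisfies (\ref{mainest}) for all $t$.
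\end{rem}

The proof takes the rest of this section. We use the notation
$$
y_j:=x_0-x_j,\qquad R:=\tfrac14\rho^{-1/d},\qquad q(y):=\big(1\wedge (R/|y|)\big)^d,\qquad M:=\sum_{j=1}^Nq(y_j)^2 .
$$
Since $N\ge1$, we have $25\le R\le L/4$. Below, $E$ is the expectation under $\mu$.\\ \\
{\bf (a) The equilibrium measure}

\begin{lem}\label{density}
(i) Let $0\in I\subset\{0,\dots,N\}$ and $j\notin I$. The conditional density of $x_j$ given $(x_i)_{i\in I}$ is at most $2L^{-d}$. It equals $L^{-d}(1+O(\rho))$ at all points at distance more than $1$ from the given centres.\\
(ii) There is a number $c=L^{-d}(1+O(\rho))$ such that the density of $y_1$ equals $c\,(1+O(\rho^2))$ on $\{|y|>2\}$.
\end{lem}
\begin{proof}
(i) Given all other centres, $x_j$ is uniform on a set of volume between $L^d(1-\omega_d\rho)$ and $L^d$. Averaging gives the upper bounds. A point at distance more than $1$ from the given centres is available to $x_j$ unless one of the remaining centres lies within distance $1$ of it. This has conditional probability at most $2\omega_d\rho$, which gives the lower bound.

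(ii) Given $x_0$, the density of $x_1$ at $z$ is proportional to the probability that $K_1(z)$ contains no centre in the equilibrium system without sphere $1$. Let $|z-x_0|>2$. By Bonferroni's inequalities and (i) for the smaller system, this probability is $1-(N-1)\omega_dL^{-d}+O(\rho^2)$. The value of $c$ follows from (i).
\end{proof}

Two points of a finite family $S$ in $\T$ are called adjacent if their distance is at most $4$. The connected components for this relation are the {\it clusters} of $S$. We call $S$ {\it good} if every cluster has fewer than $L/10$ points. We will use the families
$$
S_0:=(x_k)_{k\ge1},\qquad S_j:=(x_k)_{k\ne0,j},\qquad \widehat S_j:=S_j\cup(S_j+y_j),\qquad 1\le j\le N .
$$
If the spheres $0$ and $j$ are translated together, then $\widehat S_j$ lists the centres of the unit balls which $x_0$ has to avoid. Let ${\cal N}$ be the event that $S_0$ or some $\widehat S_j$ is not good.

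Call $z,z'$ {\it $y$-linked} if $z-z'$ lies within distance $4$ of $\{0,y,-y\}$. For $0\le j\le N$ let $\nu_j$ be the number of points of $S_j$ that can be reached from $x_0$ by $y_j$-links through $S_j$. Here $y_0=0$. The next lemma is the usual tree counting from cluster expansions.

\begin{lem}\label{count}
For $1\le j\le N$,
$$
E[M\,|\,x_0,x_j]\le C,\qquad E[M\nu_j^{4d+2}\,|\,x_0,x_j]\le C\rho .
$$
Moreover $EM^2\le C$, $E[\nu_0^2;\,\nu_0\ge2]\le C\rho^2$, and $\mu({\cal N})\le C\rho^2L^{-2d-2}$.
\end{lem}
\begin{proof}
Constants in this proof depend only on $d$. If $\nu_j\ge n\ge1$, there is a set $I$ of $n$ indices different from $0,j$, and a tree on $I\cup\{0\}$ all of whose edges are $y_j$-links. There are at most $\binom Nn(n+1)^{n-1}\le(CN)^n$ such trees. Reveal the vertices of a given tree starting from the root. By Lemma \ref{density}(i), the tree has probability at most $(CL^{-d})^n$ given $x_0,x_j$. Given also the positions of its vertices, the mean of $M$ is at most $n+1+2\rho\int q^2dy\le n+C$. Thus, for $n\ge 0$ and $j\ge1$,
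$$
\mu(\nu_0\ge n)\le(C\rho)^n,\qquad E[M;\,\nu_j\ge n\,|\,x_0,x_j]\le(n+C)(C\rho)^n .
$$
We choose $\rho_0$ with $C\rho_0\le1/2$ and sum over $n$. This gives the first, second and fourth bounds. Also $EM^2=\sum_jE[q(y_j)^2M]\le C\rho\int q^2dy\le C$.

On ${\cal N}$ there is $j\in\{0,\dots,N\}$ such that at least $L/20$ points of $S_j$ are connected by $y_j$-links. The same count, with one of these points as the root, gives
$$
\mu({\cal N})\le2N^2(C\rho)^{L/20-1}\le C\rho^2L^{2d}\,2^{-L/20},
$$
since $L\ge100$ and $N\le L^d$. This implies the last bound.
\end{proof}

\noindent
{\bf (b) Flows around clusters}\\ \\
Fix a smooth radial function $\theta$ with values in $[0,1]$, equal to $1$ for $|y|\le3/2$ and to $0$ for $|y|\ge2$. Let $S$ be good. For a cluster ${\cal C}$ of $S$ put
$$
U_{\cal C}:=\bigcup_{s\in{\cal C}}K_2(s),\qquad \theta_{\cal C}(z):=\max_{s\in{\cal C}}\theta(z-s),
$$
and let $s_{\cal C}$ be its point with the smallest label. The sets $U_{\cal C}$ are disjoint. Each of them lies within distance less than $L/2$ of $s_{\cal C}$, so $z-s_{\cal C}$ is a well-defined vector on it. Define
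$$
\Phi_S(z):=z-\sum_{\cal C}\theta_{\cal C}(z)(z-s_{\cal C}).
$$
Let $n_S(z)$ be the number of points of ${\cal C}$ if $z\in U_{\cal C}$, and $0$ if $z$ lies in none of these sets. The map $\Phi_S$ is Lipschitz, it is constant on every ball $K_{3/2}(s)$ with $s\in S$, and
\begin{equation}\label{flat}
|\Phi_S(z)-z|+|\nabla\Phi_S(z)-I|\le Cn_S(z)\qquad\mbox{a.e.}
\end{equation}
For $b\in\R^d$ let $Q_b(y):=(b\otimes y-y\otimes b)/(d-1)$, so that $\dv Q_b=b$. Put
$$
W_S^b(z):=b+\dv_z\big[Q_b(\Phi_S(z)-z)\big].
$$
This field is divergence free on $\T$ and vanishes on the balls $K_{3/2}(s)$, $s\in S$. By (\ref{flat}),
\begin{equation}\label{W}
|W_S^b-b|\le C|b|\,n_S .
\end{equation}
If $S$ is not good we put $W_S^b:=0$.\\ \\
{\bf (c) The approximate corrector and its flux}\\ \\
Extend $\chi$ and $\Psi$ to the unit ball with bounded $C^2$-norms, keeping $\Psi$ anti-symmetric. Let $\chi_R$ and $\Psi_R$ be their products with $\theta(2y/R)$, and let $\Theta:=\Psi_R+\theta Q_v$. These functions vanish for $|y|\ge R$, and we regard them as functions on $\T$. By (\ref{decay}),
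\begin{equation}\label{cut1}
|\nabla\chi_R|+|\nabla\Psi_R|+|\nabla\Theta|\le C(1+|y|)^{-d}\,1_{\{|y|\le R\}},
\end{equation}
\begin{equation}\label{cut2}
|B\nabla\chi_R-\dv\Psi_R|\le CR^{-d}\,1_{\{|y|\le R\}}\qquad\mbox{for }|y|\ge1 .
\end{equation}
Our approximate corrector is
$$
u:=\sum_{j=1}^N\chi_R(y_j)\in{\cal F}.
$$
Let $\iota_j:\R^d\to\R^{d(N+1)}$ be the inclusion of the $j$-th factor, and put $v_j:=-A_1\nabla\chi_R(y_j)$. Then
\begin{equation}\label{split}
A(\ee+\nabla u)=\iota_0\Big(v+\sum_jB\nabla\chi_R(y_j)\Big)+\sum_j(\iota_0+\iota_j)v_j .
\end{equation}
The first term moves only the tagged sphere. Each of the other terms translates one pair rigidly. Every term is thus a flow in $d$ dimensions among fixed obstacles, and it can be corrected by means of {\bf (b)}.

Call $j$ {\it isolated} if $\{x_j\}$ is a cluster of $S_0$. If $S_0$ is good and $j$ is isolated, let
$$
Z_j(z):=\dv_z\big[\Theta(\Phi_{S_j}(z)-x_j)\big],
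$$
and let $Z_j:=0$ otherwise. Define
\begin{equation}\label{F}
F:=\iota_0\Big(W^v_{S_0}(x_0)+\sum_jZ_j(x_0)\Big)+\sum_j(\iota_0+\iota_j)\,W^{v_j}_{\widehat S_j}(x_0).
\end{equation}

\begin{lem}\label{solenoidal}
The field $F$ is solenoidal.
\end{lem}
\begin{proof}
Let $g\in C^1(\T^{N+1})$. First fix $x_1,\dots,x_N$. Then $x_0$ ranges over the complement of the closed unit balls about the points of $S_0$. The field $W^v_{S_0}$ vanishes on these balls and is divergence free on $\T$. So its integral against $\nabla_0g$ is zero.

Let $Z_j\neq0$. This field is divergence free on $\T$, and it vanishes on $K_1(x_k)$ for $k\ne0,j$. On $K_2(x_j)$ the map $\Phi_{S_j}$ is the identity, so that $Z_j(z)=\dv\Theta(z-x_j)$ there. On the boundary of $K_1(x_j)$ this equals $v+B\nabla\chi(z-x_j)$, which is tangent by (\ref{two-body}). Hence the integrals of $\langle Z_j,\nabla_0g\rangle$ over $\T$ and over $K_1(x_j)$ both vanish. So does the integral over the admissible $x_0$.

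For the $j$-th term of the last sum in (\ref{F}), use the variables $(x_0,y_j)$ in place of $(x_0,x_j)$. Fix $y_j$ and the $x_k$ with $k\ne0,j$. Then $v_j$ and $\widehat S_j$ are fixed, and $(\nabla_0+\nabla_j)g$ is the gradient of $g$ in the remaining variable $x_0$. This variable ranges over the complement of the closed unit balls about the points of $\widehat S_j$. The integral vanishes as in the first case.
\end{proof}

\begin{lem}\label{residual}
Let $r:=A(\ee+\nabla u)-F$. Then $\|r\|^2\le C\rho^2$ and $\|u\|^2\le C\rho\ell$.
\end{lem}
\begin{proof}
By (\ref{flat}), (\ref{W}) and (\ref{cut1}) we have $|r|\le CNL\le CL^{d+1}$ a.e. Lemma \ref{count} then gives $E[|r|^2;{\cal N}]\le C\rho^2$. Outside ${\cal N}$, subtracting (\ref{F}) from (\ref{split}) gives
$$
r=\iota_0\Big(r_0+\sum_j(r_j'+r_j'')\Big)+\sum_j(\iota_0+\iota_j)\,r_j''',
$$
where
\begin{eqnarray*}
r_0&:=&v-W^v_{S_0}(x_0)-\sum_{j\ {\rm isolated}}\dv(\theta Q_v)(y_j),\\
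r_j'&:=&(B\nabla\chi_R-\dv\Psi_R)(y_j),\\
r_j''&:=&\left\{\begin{array}{ll}\dv\Theta(y_j)-Z_j(x_0)&\mbox{if $j$ is isolated,}\\ \dv\Psi_R(y_j)&\mbox{otherwise,}\end{array}\right.\\
r_j'''&:=&v_j-W^{v_j}_{\widehat S_j}(x_0).
\end{eqnarray*}
If $j$ is isolated, then $W^v_{S_0}(z)=v-\dv(\theta Q_v)(z-x_j)$ on $K_2(x_j)$. Hence $r_0=0$ unless $n_{S_0}(x_0)\ge2$. Since $n_{S_0}(x_0)\le\nu_0$, (\ref{W}) gives $|r_0|\le C\nu_01_{\{\nu_0\ge2\}}$. By (\ref{cut2}), $\sum_j|r_j'|\le CR^{-d}M\le C\rho M$.

We claim that
\begin{equation}\label{rj}
|r_j''|+|r_j'''|\le C\,q(y_j)\,|y_j|^{-d}\,\nu_j^{2d+1}.
\end{equation}
Adjacent points of $\widehat S_j$ come from equal or $y_j$-linked points of $S_j$. So $n_{\widehat S_j}(x_0)\le2\nu_j$, and the bound for $r_j'''$ follows from (\ref{W}) and (\ref{cut1}).

If $j$ is not isolated, some point of $S_j$ lies within distance $4$ of $x_j=x_0-y_j$. Then $\nu_j\ge1$, and the bound for $r_j''$ follows from (\ref{cut1}).

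Let $j$ be isolated, and put $n:=n_{S_j}(x_0)\le\nu_j$. Where $n=0$ we have $r_j''=0$ a.e. Let $n\ge1$ and $y':=\Phi_{S_j}(x_0)-x_j$. By (\ref{flat}), $|y_j|\le Cn(1+|y'|)$. In particular $|y'|\le R$ implies $q(y_j)\ge(Cn)^{-d}$. Therefore
$$
|Z_j(x_0)|\le Cn\,(1+|y'|)^{-d}\,1_{\{|y'|\le R\}}\le Cn^{2d+1}q(y_j)|y_j|^{-d}.
$$
Together with (\ref{cut1}) this proves (\ref{rj}).

By the Cauchy--Schwarz inequality we now have, outside ${\cal N}$,
$$
|r|^2\le C\nu_0^21_{\{\nu_0\ge2\}}+C\rho^2M^2+CM\sum_j|y_j|^{-2d}\nu_j^{4d+2}.
$$
By Lemma \ref{count} the first two terms have mean $O(\rho^2)$. By Lemmas \ref{density} and \ref{count} the mean of the third is at most $C\rho^2\int_{|y|>1}|y|^{-2d}dy$. Finally $u^2\le M\sum_j\chi_R(y_j)^2$, and so
$$
\|u\|^2\le C\rho\int_{1<|y|<R}|y|^{2-2d}dy\le C\rho\ell .
$$
\end{proof}

\begin{proof}(of Theorem \ref{main})
Let $\chi_R^*$, $u^*$, $F^*$ be obtained by the same construction from $A_0^*$, $A_1^*$. By Proposition \ref{dual} and Lemmas \ref{solenoidal}, \ref{residual}, it remains to show that
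$$
\bar\sigma=\langle A_0e,e\rangle-\rho\,\gamma(e)+O(\rho^2).
$$
Multiplying out gives
$$
\bar\sigma=\langle A_0e,e\rangle+\sum_jE\,k(y_j)+\sum_{j\ne l}E\langle A_0\nabla\chi_R(y_j),\nabla\chi_R^*(y_l)\rangle ,
$$
where $k:=\langle A_0\nabla\chi_R,e\rangle+\langle v+B\nabla\chi_R,\nabla\chi_R^*\rangle$.

By the divergence theorem,
\begin{equation}\label{mean}
\int_{|y|>1}\nabla\chi_R\,dy=-\int_{|y|=1}\chi(y)\,y\,dS,
\end{equation}
and likewise for $\chi_R^*$. By (\ref{two-body}), the integral of $\langle v+B\nabla\chi,\nabla\chi_R^*\rangle$ over $\{|y|>1\}$ is zero. Replacing $\chi$ by $\chi_R$ changes this integral by $O(R^{-d})$. Hence
$$
\int_{|y|>1}k\,dy=-\gamma(e)+O(\rho),\qquad \int_{|y|>1}|k|\,dy\le C\log R .
$$
By Lemma \ref{density} the density of $y_j$ is $c(1+O(\rho))$ on $\{1<|y|\le2\}$, and $c(1+O(\rho^2))$ on $\{|y|>2\}$. Since $Nc=\rho+O(\rho^2)$,
$$
\sum_jE\,k(y_j)=-\rho\,\gamma(e)+O(\rho^2)+O(\rho^3\log R).
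$$

The joint density of $(y_j,y_l)$ is $L^{-2d}(1+O(\rho))$ where $|y|$, $|y'|$ and $|y-y'|$ all exceed $1$, and it is zero elsewhere. The term $O(\rho)$ contributes $O(\rho^3\log^2R)$ to the double sum. The integral of $\langle A_0\nabla\chi_R(y),\nabla\chi_R^*(y')\rangle$ over $\{|y|,|y'|>1\}$ is bounded, by (\ref{mean}). Its part over $\{|y-y'|\le1\}$ is bounded too, by (\ref{cut1}). So the double sum is $O(\rho^2)$, and the proof is complete.
\end{proof}

\section{Applications and Examples}\label{five}
The coefficient $\gamma(e)$ is explicit if the symmetric part of $B$ is a scalar $\beta$. Indeed $\chi(y)=\langle p,y\rangle|y|^{-d}$ is harmonic, and $\nabla\chi=p-d\langle p,y\rangle y$ on the unit sphere. Thus (\ref{two-body}) holds for $p=(d\beta I-B)^{-1}A_0e$. By (\ref{gamma}), $\gamma(e)=\omega_d\langle A_0p,e\rangle$. Theorem \ref{main} gives
\begin{equation}\label{explicit}
D(e)=\big\langle\big(A_0-2^d\phi\,A_0(d\beta I-B)^{-1}A_0\big)e,e\big\rangle+O(\phi^2).
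\end{equation}
{\bf (a) Normal reflection}\\ \\
For $A_0=D_0I$ and $A_1=D_1I$ we obtain
$$
D=D_0\Big(1-\frac{2^d}{d-1}\,\frac{D_0}{D_0+D_1}\,\phi\Big)+O(\phi^2).
$$
For identical spheres in two or three dimensions this is the law $D_0(1-2\phi)$ of \cite{AF}, \cite{HHK}.\\ \\
{\bf (b) Oblique reflection}\\ \\
Let $J$ be an anti-symmetric matrix. Write $D_\kappa$ for $D(e)$ in the case $A_0=A_1=D_0(I+\kappa J)$. The following representation is of the type introduced for passive advection in \cite{AM}. It does not require {\bf (D)}.

\begin{prop}\label{monotone}
There is a finite measure $\tau$ on $[0,\infty)$, not depending on $\kappa$, such that
$$
D_\kappa=D_\kappa|_{\kappa=0}+D_0\int\frac{\kappa^2}{1+\kappa^2s}\,\tau(ds).
$$
In particular $D_\kappa$ is continuous in $\kappa$, and it is either constant or strictly increasing in $|\kappa|$.
\end{prop}
\begin{proof}
Let $J$ act on each of the $N+1$ blocks, and let $P$ be the orthogonal projection onto ${\cal H}$. Put $\ee':=(I-P)\ee$ and $f:=PJ\ee'$. The operator $T:=PJP$ is anti-symmetric on ${\cal H}$. In Corollary \ref{limit} write $\ee+\xi=\ee'+g$ with $g\in{\cal H}$. The equation $P(I+\kappa J)(\ee'+g)=0$ reads $(I+\kappa T)g=-\kappa f$. Hence
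$$
D_\kappa/D_0=\|\ee'\|^2+\|g\|^2=\|\ee'\|^2+\kappa^2\big((I+\kappa^2T^*T)^{-1}f,f\big).
$$
Take for $\tau$ the spectral measure of $T^*T$ with respect to $f$.
\end{proof}

\noindent
{\bf I. Odd-diffusive discs}\\ \\
Let $d=2$ and identify $\R^2$ with $\mathbb{C}$. Let $A_j$ be multiplication by $a_j=D_j(1+i\kappa_j)$, $j=0,1$. Then $2\beta I-B$ is multiplication by $\bar a_0+\bar a_1$. For every $e$, (\ref{explicit}) becomes
$$
D={\rm Re}\Big(a_0-4\phi\,\frac{a_0^2}{\bar a_0+\bar a_1}\Big)+O(\phi^2).
$$

\begin{cor}\label{threshold}
For identical discs with matrix $D_0(I+\kappa J)$, where $J$ is the rotation by a right angle,
\begin{equation}\label{final}
D_\kappa=D_0\Big(1-2\phi\,\frac{1-3\kappa^2}{1+\kappa^2}\Big)+O(\phi^2),
\end{equation}
uniformly in $N$ and locally uniformly in $\kappa$. There is $\phi_0>0$ such that for every $N\ge1$ and $\phi\le\phi_0$ there is a number $\kappa_c=1/\sqrt3+O(\phi)$ with
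$$
D_\kappa<D_0\ \mbox{ if }\ |\kappa|<\kappa_c,\qquad D_\kappa>D_0\ \mbox{ if }\ |\kappa|>\kappa_c .
$$
\end{cor}
\begin{proof}
Formula (\ref{final}) follows from ${\rm Re}\,(1+i\kappa)^3=1-3\kappa^2$. We use it for $0\le\kappa\le1$. For small $\phi$ it shows that $D_\kappa<D_0$ at $\kappa=0$ and $D_\kappa>D_0$ at $\kappa=1$. By Proposition \ref{monotone}, $D_\kappa$ is then strictly increasing in $|\kappa|$, and it equals $D_0$ at exactly one $\kappa_c\in(0,1)$. Inserting $\kappa_c$ into (\ref{final}) gives $|1-3\kappa_c^2|\le C\phi$.
\end{proof}

\noindent
{\bf II. Odd-diffusive spheres in three dimensions}\\ \\
Let $d=3$, $Jy:=e_3\times y$, and $A_0=A_1=D_0(I+\kappa J)$. On the plane orthogonal to $e_3$, identified with $\mathbb{C}$, the matrix $3\beta I-B$ is multiplication by $D_0(4-2i\kappa)$. For $e$ in this plane (\ref{explicit}) gives
$$
D(e)=D_0\Big(1-8\phi\,\frac{1-2\kappa^2}{4+\kappa^2}\Big)+O(\phi^2),
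$$
whereas $D(e_3)=D_0(1-2\phi)+O(\phi^2)$. The proof of Corollary \ref{threshold} applies without change. At low density, collisions enhance self-diffusion in the direction $e$ exactly when $|\kappa|$ exceeds a threshold $1/\sqrt2+O(\phi)$.

\begin{rem}
Our results concern the mean square displacement; we do not prove an invariance principle. The constants depend on $\Lambda$, so (\ref{final}) is not claimed to be uniform as $|\kappa|\to\infty$. The sign of $D_\kappa-D_0$ is nevertheless determined for all $\kappa$ by Corollary \ref{threshold}.
\end{rem}

\end{document}
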